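# QKD-Integrated Quantum Noise Stream Cipher: The Exact Cost in Seed Key

Claude

*Autonomous unpublished manuscript*

## Abstract

A Quantum Noise Stream Cipher (QNSC) hides data in the quantum noise of coherent light, and Quantum Key Distribution (QKD) can supply its seed key. We determine how much data a given seed rate can protect against arbitrary joint measurements. Let the receiver and the eavesdropper collect $N_B\ge N_E$ photons per mode, and let $g$ be the thermal entropy function. Data rate $R$ is achievable with seed rate $\kappa$, against an eavesdropper who knows plaintext at rate $\Delta<R$, if and only if

$$R\le g(N_B),\qquad R\le \kappa+g(N_B)-\ln(1+N_E),\qquad \Delta\le\kappa+g(N_B)-g(N_E).$$

At zero seed rate this attains the coherent-state locking bound of Guha et al. The gain over wiretap coding at high power is $\log_2e$ bits per mode, up from the one bit previously achieved. We also obtain a regularized formula for every finite-dimensional link, which proves a capacity formula that Winter derived from a conjecture. Finally, a cipher with a homodyne receiver protects half a bit per mode at vanishing seed rate whenever $N_B\ge N_E+1/2$. The results are asymptotic and use random block codes.

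## 1 Introduction

Optical networks carry data far faster than QKD produces key, so the one-time pad can cover only a small part of their traffic. The Y-00 protocol [2, 3] was proposed to close this gap. A short seed selects among non-orthogonal coherent states, and an eavesdropper without the seed must make a worse measurement than the legitimate receiver. Nakazawa et al. [4] combined such a cipher with QKD and encrypted 70 Gbit/s using about 700 bit/s of fresh key.

Chandra et al. [1] recently reviewed these systems and organized them into a common QKD-QNSC framework. The security evidence they collect consists of noise masking numbers, detection failure probabilities and analyses of particular attacks. They identify rigorous proofs against collective and coherent attacks as a main open problem. Two other recent works face the same gap. Yamamoto and Hirota [12] regard information-theoretic protection of the seed as unfinished. Tanizawa et al. [11] demonstrate a cipher meant to survive later disclosure of the seed, with the eavesdropper modeled as a heterodyne receiver.

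The strongest rigorous results come from quantum data locking [5–10], where the upper and lower bounds for coherent states do not meet. This paper closes that gap whenever the receiver collects at least as much light as the eavesdropper. It also shows that the seed pays for two separate things. The data rate is limited by the eavesdropper's *accessible* information, while the tolerance to known plaintext is limited by her *Holevo* information.

Section 2 defines the model. Section 3 reviews earlier bounds and constructs the ciphers. Section 4 proves three lemmas about attacks, and Section 5 derives the rate regions from them. Section 6 discusses performance and limitations.

## 2 Overview of the Security Model

Logarithms are natural, and rates are in nats per mode unless stated otherwise. A thermal state with mean photon number $x$ has entropy $g(x)=(x+1)\ln(x+1)-x\ln x$.

### 2.1 Links and Ciphers

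We consider two kinds of memoryless link from Alice to the receiver Bob and the eavesdropper Eve.

On an **optical link**, Alice sends an $n$-mode coherent state $|\alpha\rangle$, possibly chosen at random, with $\mathbb E|\alpha|^2\le nN$ for each message. Bob receives $|\sqrt\eta\,\alpha\rangle$ and Eve receives $|\sqrt\tau\,\alpha\rangle$, where $0<\eta,\tau\le1$. Put $N_B=\eta N$ and $N_E=\tau N$. The choice $\tau=1-\eta$ gives Eve all the lost light. The choice $\tau=1$ gives her the whole transmitted signal, so secrecy then holds whatever she does to the line.

A **finite link** is a pair of finite-dimensional quantum channels with a common input, one to Bob and one to Eve. Any finite intensity, PSK or QAM constellation on a pure-loss fiber is an example.

A cipher uses a public random codebook $C$, a secret uniform seed $K\in\mathcal K$, and private randomness at Alice. These are independent of each other and of the message $M\in\mathcal M$. QKD is modeled as an ideal source of $K$. Bob decodes using $K$ and $C$. His error probability is averaged over the cipher's randomness and maximized over messages. There is no other communication.

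### 2.2 Security Criteria

For a measurement $\Gamma=\{\Gamma_z\}$ on Eve's whole block, write $\|A\|_\Gamma=\sum_z|\mathrm{Tr}\,\Gamma_zA|$. Finite outcome sets suffice, since variational distance and mutual information are suprema over finite coarse-grainings.

Fix the codebook. Let $\sigma_m$ be Eve's state given message $m$, averaged over the seed and private randomness. For a message law $\mu$, the **leakage** is

$$\lambda(\mu)=\sup_\Gamma\ \frac12\sum_m\mu_m\Big\|\sigma_m-\sum_{m'}\mu_{m'}\sigma_{m'}\Big\|_\Gamma. \tag{1}$$

It measures how far the message and Eve's outcome are from independent. The measurement may depend on both the codebook and $\mu$.

Known plaintext is modeled by taking $\mu$ to be the message law given Eve's side information, which is independent of the cipher's randomness. Call $\mu$ **$\Delta$-admissible** if $\mu_m\le e^{n\Delta}/|\mathcal M|$ for all $m$. This covers knowledge of any $n\Delta/\ln2$ bits of a uniform plaintext. The case $\Delta=0$ is the ciphertext-only attack on uniform data.

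A triple $(R,\kappa,\Delta)$ with $\kappa\ge0$ and $0\le\Delta<R$ is **achievable** if some sequence of ciphers has vanishing error and

$$\tfrac1n\ln|\mathcal M|\to R,\qquad \tfrac1n\ln|\mathcal K|\to\kappa,\qquad \sup_{\mu\ \Delta\text{-admissible}}\mathbb E_C\,\lambda(\mu)\to0.$$

It is **record-proof achievable**, borrowing the term from [11], if this also holds with $m$ replaced by the pair $(m,k)$ in (1). Eve's outcome then reveals nothing about the seed. It also remains useless if she is given the seed after measuring.

For $\kappa=\Delta=0$, the largest achievable $R$ is the locking capacity of Guha et al. [7], with the outcome-averaged criterion of [8, 10]. It is called *strong* when Eve holds the channel input and *weak* when she holds the environment.

## 3 Quantum Noise Stream Cipher (QNSC)

### 3.1 Foundations and Earlier Bounds

DiVincenzo et al. [5] found that withholding a short key can hide a much longer message from every measurement. Lloyd [6] asked whether a provably secure cipher of this kind can be built from coherent states and linear optics, citing Y-00 as a candidate. Guha et al. [7] bounded the strong locking rate of coherent-state ciphers by $g(N)-\ln(1+N)$. They also bounded the weak locking capacity of any channel by the regularization of $\max[I(X;B)-I_{\rm acc}(X;E)]$. Here $I_{\rm acc}$ is the largest mutual information that a measurement can extract.

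Lupo and Lloyd [8, 9] gave achievable rates using a second-moment estimate and a net argument. Their forward coherent-state protocol consumes seed at a linear rate and has net rate

$$g(N_B)-2g(N_E)+g(2N_E). \tag{2}$$

Winter [10] gave lower bounds for complements of classical-quantum channels. He showed that the upper bound of [7] is attained for them if an additivity conjecture for constrained Rényi entropies holds. That extra key can compensate for a non-uniform message is known from noiseless locking [13] and classical entropic security [25].

Our construction is the usual wiretap code [15], with one codebook per seed as in [8]. Lupo and Lloyd also obtain two conditions on the code size. The new analysis replaces their second-moment quantity by the accessible information itself, for arbitrary mixed-state ensembles on finite links, and proves both conditions necessary.

### 3.2 Construction and Modulation Schemes

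The codebook holds independent random labels $X(m,k,r)$, with $r\in\{1,\dots,L\}$. Alice chooses $r$ uniformly and sends the signal labeled $X(m,k,r)$. Bob, knowing $k$, decodes $(m,r)$. We use three modulations.

**Finite modulation.** Fix a finite ensemble of inputs to $\ell$ uses of a finite link. A label consists of $n/\ell$ independent samples from it.

**Gaussian modulation.** The label is $\alpha$, with independent circular Gaussian entries of variance $N$.

**Keyed-quadrature modulation.** Divide the modes into groups of $\ell$. One seed bit $\theta_b$ selects the real or the imaginary quadrature for the whole of group $b$, and the seed may contain further bits. The label consists of $\theta$ and the $n$ values of the selected quadratures, which are independent centered Gaussians of variance $N/2$. Alice fills the other quadratures with fresh private noise of the same law. Bob homodynes the selected quadratures. This combines the two-basis locking of [5] with Yuen's deliberate signal randomization [2].

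**Table 1.** Information rates of the three modulations, with $\nu=(\sqrt{1+2N_E}-1)/2$.

| Modulation | $I_B$ (Bob) | $I_Z$ (Eve, measured) | $I_E$ (Eve, Holevo) |
|---|---|---|---|
| Finite | $I(X;B)/\ell$ | $I_{\rm acc}(X;E)/\ell$ | $I(X;E)/\ell$ |
| Gaussian | $g(N_B)$ | $\ln(1+N_E)$ | $g(N_E)$ |
| Keyed quadrature | $\frac12\ln(1+2N_B)$ | $\frac12\ln(1+N_E)$ | $g(N_E)-g(\nu)$ |

In the last row, Bob sees a real Gaussian channel with signal variance $N_B/2$ and noise variance $1/4$. Given the label, Eve's quadrature variances are $1/4$ and $1/4+N_E/2$, so her state has entropy $g(\nu)$ per mode. Lemma 1 justifies the column $I_Z$.

Write $\rho_x$ for Eve's $n$-mode state given label $x$. In each modulation, the mean of $\rho_{X(m,k,r)}$ is one product state $\rho$, whatever the value of $k$. It is thermal in the optical cases. Let $P$ be the law of a label when $k$ is uniform. It is i.i.d. across groups.

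## 4 Security Framework

Three facts determine the security of these ciphers. The first limits what a fixed measurement reveals about a random label. The second shows that adapting the measurement to a large codebook gains almost nothing. The third shows that enough known plaintext removes this protection.

### 4.1 Collective and Coherent Measurements

Draw $X\sim P$ and measure $\rho_X$ with $\Gamma$, obtaining $Z$. For outcomes with $q(z)=\mathrm{Tr}\,\Gamma_z\rho>0$, put

$$f(x,z)=\frac{\mathrm{Tr}\,\Gamma_z\rho_x}{q(z)},\qquad \omega_z=\frac{\sqrt\rho\,\Gamma_z\sqrt\rho}{q(z)}.$$

The $\omega_z$ are states, and $\sum_zq(z)\omega_z=\rho$.

**Lemma 1.** *Let $\delta>0$, and for keyed-quadrature modulation fix $\ell\ge16/\delta^2$. For each modulation,*

$$\sup_\Gamma\ \Pr\{\ln f(X,Z)>n(I_Z+\delta)\}\to0\qquad(n\to\infty).$$

*Proof for finite modulation.* As in [10], we exchange the roles of ensemble and measurement and use multiplicativity of the kind proved by King [19]. An operator tilt takes the place of the additivity conjecture.

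Treat $\ell$ uses as one. Let the single-use ensemble be $\{p_x,\varrho_x\}$, and restrict to the support of its mean $\varrho$. Put $F_x=\varrho^{-1/2}\varrho_x\varrho^{-1/2}$, so that $\sum_xp_xF_x=\mathbb 1$. For a state $\psi$ let

$$D(\psi)=\sum_xp_x(\mathrm{Tr}\,\psi F_x)\ln(\mathrm{Tr}\,\psi F_x).$$

For one use, $I(X;Z)=\sum_zq(z)D(\omega_z)$, and every decomposition of $\varrho$ into states arises from a measurement. Hence $I_{\rm acc}$ is the value at $\varrho$ of the upper concave envelope of $D$. Since $\varrho$ has full rank, the envelope has a supporting hyperplane there. That is, some Hermitian $H$ satisfies

$$D(\psi)\le\mathrm{Tr}\,\psi H\ \text{ for all states }\psi,\qquad \mathrm{Tr}\,\varrho H=I_{\rm acc}.$$

For small $s>0$ put $G_x=e^{-sH/2}F_xe^{-sH/2}$. On bounded subsets of $[0,\infty)$ we have $y^{1+s}=y+sy\ln y+O(s^2)$ uniformly, and $y\ln y$ is uniformly continuous. Thus, uniformly over states $\psi$,

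$$\sum_xp_x(\mathrm{Tr}\,\psi G_x)^{1+s}=1-s\,\mathrm{Tr}\,\psi H+sD(\psi)+o(s).$$

The maximum $c(s)$ of the left side is therefore at most $1+o(s)$.

For any positive operator $\psi$ on $n$ systems,

$$\sum_{x^n}p(x^n)\big(\mathrm{Tr}\,\psi\,(G_{x_1}\otimes\cdots\otimes G_{x_n})\big)^{1+s}\le c(s)^n(\mathrm{Tr}\,\psi)^{1+s}. \tag{3}$$

Indeed, tracing $\psi$ against the first $n-1$ factors leaves a positive operator on the last system. Apply the definition of $c(s)$ to that operator, and repeat.

Let $H_n$ be the sum of the copies of $H$ on the $n$ systems. Take $\psi=e^{sH_n/2}\omega_ze^{sH_n/2}$ in (3), so that the trace on the left is $f(x^n,z)$. Averaging over $z$ and using Jensen's inequality gives

$$\mathbb E f(X,Z)^s\le c(s)^n\sum_zq(z)\big(\mathrm{Tr}\,\omega_ze^{sH_n}\big)^{1+s}\le\big(c(s)\,\mathrm{Tr}\,\varrho e^{s(1+s)H}\big)^n\le e^{n(sI_{\rm acc}+o(s))}.$$

Markov's inequality with a small fixed $s$ proves the claim.

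*Proof for Gaussian modulation.* Put $\zeta=N_E/(1+N_E)$ and rescale the label to $\beta=\sqrt{\tau/\zeta}\,\alpha$. Its density $p(\beta)$ is circular Gaussian with variance $1+N_E$ per mode. If $\hat n$ is the total photon number, then $\rho=(1-\zeta)^n\zeta^{\hat n}$ and $\zeta^{\hat n/2}|\beta\rangle=e^{-(1-\zeta)|\beta|^2/2}|\sqrt\zeta\beta\rangle$. Therefore

$$p(\beta)\rho_\beta=\pi^{-n}\sqrt\rho\,|\beta\rangle\langle\beta|\sqrt\rho.$$

So the density of $\beta$ given $z$ is the Husimi function $Q_{\omega_z}(\beta)=\pi^{-n}\langle\beta|\omega_z|\beta\rangle$, and $f=Q_{\omega_z}/p$.

The Lieb–Carlen inequality [17] states that $\int\langle\beta|\omega|\beta\rangle^{1+s}\,d^{2n}\beta/\pi^n\le(1+s)^{-n}$ for $s\ge0$ and every pure $n$-mode state $\omega$. It extends to mixed states by convexity. For $\beta\sim Q_\omega$ and $y\ge0$, Markov's inequality with $s=y/n$ gives

$$\Pr\{-\ln Q_\omega(\beta)<n\ln(\pi e)-y\}\le e^{s(n-y)}(1+s)^{-n}\le e^{-y^2/2n}. \tag{4}$$

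Also $-\frac1n\ln p(\beta)\to\ln(\pi e(1+N_E))$ in probability, and this statement does not involve $\Gamma$. Together with (4) at $y=n\delta/2$, it proves the claim.

*Proof for keyed-quadrature modulation.* We adapt the martingale method of Damgård et al. [18]. The full amplitude $\beta$ has the same law as above, and $\theta$ is independent of $(\beta,Z)$. Let $u$ be the selected quadratures of $\beta$. Then $f=Q^\theta_{\omega_z}(u)/p(u)$, where $Q^\theta_\omega$ is the corresponding marginal of $Q_\omega$.

First consider any $\ell$-mode state $\omega$ and $\beta\sim Q_\omega$. Let $Q^0$ and $Q^1$ be the densities of $\mathrm{Re}\,\beta$ and $\mathrm{Im}\,\beta$, and put

$$Y=-\ln Q_\omega(\beta),\quad Y_0=-\ln Q^0(\mathrm{Re}\,\beta),\quad Y_1=-\ln Q^1(\mathrm{Im}\,\beta),\quad h=\ell\ln(\pi e).$$

Each marginal is a homodyne distribution convolved with a Gaussian of variance $1/4$ per mode. It is thus at most $(2/\pi)^{\ell/2}<1$, and $Y_0,Y_1\ge0$. Consequently

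$$\min(Y_0,h)+\min(Y_1,h)\ge\min(Y_0+Y_1,h)\ge h-(h-Y)_+-(Y-Y_0-Y_1)_+.$$

Integrating (4) gives $\mathbb E(h-Y)_+\le\sqrt{\pi\ell/2}$. Since $\mathbb Ee^{Y-Y_0-Y_1}\le\int Q^0Q^1=1$, we also have $\mathbb E(Y-Y_0-Y_1)_+\le1$. For an independent uniform bit $\vartheta$, it follows that

$$\mathbb E\min(Y_\vartheta,h)\ge h/2-2\sqrt\ell. \tag{5}$$

Now fix $z$. The vector $u$ is distributed as the result of measuring $\omega_z$ group by group. Given the earlier bits and results, group $b$ is in a state that does not depend on $\theta_b$ or on later bits. By the chain rule, $-\ln Q^\theta_{\omega_z}(u)$ is the sum of the variables $Y_{\theta_b}$ for these conditional states.

Truncated at $h$, the $n/\ell$ summands lie in $[0,h]$ and have conditional means obeying (5). Since $2/\sqrt\ell\le\delta/2$, Azuma's inequality gives

$$-\ln Q^\theta_{\omega_z}(u)\ge n\big(\tfrac12\ln(\pi e)-3\delta/4\big)$$

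with probability tending to one, uniformly in $\omega_z$. Finally, $-\frac1n\ln p(u)\to\frac12\ln(\pi e(1+N_E))$ in probability. ∎

### 4.2 Attacks Adapted to the Codebook

Eve chooses her measurement after seeing the codebook, so Lemma 1 does not apply to her directly. We control all measurements at once by symmetrization and contraction, a method Talagrand used to sample $L_1$ norms [20]. Two standard results are needed.

- **Contraction** [21, Theorem 11.6]. For bounded $T\subset\mathbb R^J$ and independent uniform signs $s_j$, we have $\mathbb E\sup_{y\in T}\sum_js_j|y_j|\le\mathbb E\sup_{y\in T}\sum_js_jy_j$.
- **Matrix Bernstein** [22, Theorem 6.1.1]. Let $Y_i$ be independent centered Hermitian $d\times d$ matrices with $\|Y_i\|\le c$ and $\|\sum_i\mathbb EY_i^2\|\le v$. Then $\mathbb E\|\sum_iY_i\|\le\sqrt{2v\ln(2d)}+\frac c3\ln(2d)$.

**Lemma 2.** *Let $\mu$ be a law on a finite set of indices $j$. Let $X_{jw}$, $1\le w\le W$, be independent labels with $\mathbb E\rho_{X_{jw}}=\rho$, whose laws average to $P$ under the weights $\mu_j/W$. Suppose that:*

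1. *$\Pi$ is a projector of finite rank $d$ with $\Pi\rho\Pi\le b\Pi$;*
2. *operators $\xi_x$ satisfy $0\le\xi_x\le\Pi\rho_x\Pi$, $\xi_x\le a\Pi$ and $\mathbb E_P\|\rho_X-\xi_X\|_1\le\varepsilon_0$;*
3. *$\Pr\{f(X,Z)>\gamma\}\le\varepsilon_1$ for every $\Gamma$.*

*Put $\sigma_j=\frac1W\sum_w\rho_{X_{jw}}$ and $t=\max_j\mu_j/W$. Then*

$$\mathbb E\sup_\Gamma\sum_j\mu_j\|\sigma_j-\rho\|_\Gamma\le4\varepsilon_0+2\varepsilon_1+\sqrt{\frac\gamma W}+\sqrt{8d^2abt\ln(2d)}+\frac23\,dat\ln(2d). \tag{6}$$

*Proof. Step 1: a fixed measurement.* We have

$$\|\sigma_j-\rho\|_\Gamma=\sum_zq(z)\Big|\frac1W\sum_wf(X_{jw},z)-1\Big|,\qquad \mathbb Ef(X_{jw},z)=1.$$

Split $f=f'+f''$ with $f'=f\,\mathbf 1\{f\le\gamma\}$. The centered average of $f'$ has variance at most $\gamma/W$. The centered average of $f''$ has mean absolute value at most $\frac2W\sum_w\mathbb Ef''(X_{jw},z)$. Since $\sum_zq(z)\mathbb E_Pf''(X,z)=\Pr\{f(X,Z)>\gamma\}$, we obtain

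$$\sum_j\mu_j\,\mathbb E\|\sigma_j-\rho\|_\Gamma\le2\varepsilon_1+\sqrt{\gamma/W}. \tag{7}$$

*Step 2: reduction to one measurement operator.* Put $A_j=\frac1W\sum_w(\xi_{X_{jw}}-\mathbb E\xi_{X_{jw}})$. Then

$$\sum_j\mu_j\,\mathbb E\|\sigma_j-\rho-A_j\|_1\le2\varepsilon_0. \tag{8}$$

Let $\psi$ range over positive operators of trace at most one on the range of $\Pi$, and define

$$\Omega=\sup_\psi\sum_j\mu_j\big(|\mathrm{Tr}\,\psi A_j|-\mathbb E|\mathrm{Tr}\,\psi A_j|\big).$$

The operators $\Pi\Gamma_z\Pi$ are positive and their traces sum to $d$. By homogeneity, simultaneously for all $\Gamma$,

$$\sum_j\mu_j\|A_j\|_\Gamma\le\sum_j\mu_j\,\mathbb E\|A_j\|_\Gamma+d\,\Omega,$$

where the expectation is taken with $\Gamma$ held fixed. Using (7) once and (8) twice, the left side of (6) is at most $4\varepsilon_0+2\varepsilon_1+\sqrt{\gamma/W}+d\,\mathbb E\Omega$.

*Step 3: the supremum.* The $A_j$ are independent. Symmetrization followed by contraction gives

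$$\mathbb E\Omega\le2\,\mathbb E\sup_\psi\sum_js_j\mu_j|\mathrm{Tr}\,\psi A_j|\le2\,\mathbb E\sup_\psi\sum_js_j\mu_j\mathrm{Tr}\,\psi A_j\le2\,\mathbb E\Big\|\sum_js_j\mu_jA_j\Big\|.$$

Given the signs, the last sum consists of the independent centered matrices $s_j\mu_j(\xi_{X_{jw}}-\mathbb E\xi_{X_{jw}})/W$. Each has norm at most $at$. Because $\mathbb E\xi_{X_{jw}}^2\le a\,\Pi\rho\Pi\le ab\,\Pi$, their total variance is at most $ab\sum_j\mu_j^2/W\le abt$. Matrix Bernstein now gives (6). ∎

### 4.3 Known-Plaintext Attacks

If Eve's Holevo information exceeds her remaining uncertainty about the plaintext, she can attack the remaining candidates with a square-root measurement. The next lemma quantifies this for every cipher.

**Lemma 3.** *Fix a codebook and $1\le J\le|\mathcal M|$. Let $\lambda_J$ be the average of $\lambda(\mu)$ over the uniform laws $\mu$ on $J$-element subsets of $\mathcal M$. For $M$ uniform on $\mathcal M$,*

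$$I(M;E)\le1+\ln J+(\lambda_J+1/J)\ln|\mathcal M|.$$

*Proof.* We may assume that $E$ is finite-dimensional. Truncating it by a channel cannot increase $\lambda_J$, and $I(M;E)$ is lower semicontinuous as the truncation is removed.

Write $E_y(A\|B)=\mathrm{Tr}(A-yB)_+$. For positive $A,B$ with $S=A+B$, Cheng [23] proved

$$\mathrm{Tr}\,AS^{-1/2}AS^{-1/2}\ge\mathrm{Tr}(A-B)_+. \tag{9}$$

For states $A,B$, Frenkel's formula for the relative entropy [24] reads

$$D(A\|B)=\int_1^\infty\Big(\frac{E_y(A\|B)}y+\frac{E_y(B\|A)}{y^2}\Big)dy. \tag{10}$$

Let $\sigma$ be the uniform average of the $\sigma_m$. Choose a uniform $J$-subset $T$ and a uniform $m\in T$. By (9), the square-root measurement for $T$ identifies $m$ with probability at least $\mathrm{Tr}(\sigma_m-\sum_{m'\in T\setminus\{m\}}\sigma_{m'})_+$.

Given $m$, the subtracted operator has mean at most $J\sigma$. The function $\mathrm{Tr}(\cdot)_+$ is convex and monotone, so the average success probability is at least $\mathbb E_mE_J(\sigma_m\|\sigma)$. By (1), it is at most $1/J+\lambda_J$.

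For states, $E_y$ is at most one and is nonincreasing in $y$. Moreover $E_y(\sigma_m\|\sigma)=0$ for $y\ge|\mathcal M|$. Hence (10) gives $D(\sigma_m\|\sigma)\le\ln J+E_J(\sigma_m\|\sigma)\ln|\mathcal M|+1$. Averaging over $m$ completes the proof. ∎

## 5 QKD-Integrated QNSC

### 5.1 Rate Regions

All three results are expressed by the inequalities

$$R\le I_B,\qquad R\le\kappa+I_B-I_Z,\qquad \Delta\le\kappa+I_B-I_E. \tag{11}$$

Throughout, $\kappa\ge0$ and $0\le\Delta<R$.

**Theorem 1 (optical links).** *Take the Gaussian row of Table 1. Every triple satisfying (11) is achievable. If $N_B\ge N_E$, no other triple is achievable by any coherent-state cipher.*

**Theorem 2 (homodyne reception).** *Take the keyed-quadrature row of Table 1. Every triple satisfying (11) is achievable with mode-by-mode homodyne detection followed by classical decoding.*

**Theorem 3 (finite links).** *A triple is achievable if and only if, for every $\delta>0$, some finite ensemble on some number $\ell$ of uses satisfies (11) with $\delta$ added to each right side.*

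*All three theorems also hold for record-proof achievability, with the second inequality of (11) replaced by $R\le I_B-I_Z$.*

### 5.2 Achievability

By a diagonal argument, it suffices to achieve $(R-\epsilon,\kappa+\epsilon,\Delta)$ for all small $\epsilon>0$. We may therefore assume that $\kappa>0$ and that the chosen modulation satisfies each inequality with slack at least $6\delta>0$. For keyed-quadrature modulation, choose $\ell\ge16/\delta^2$ with $(\ln2)/\ell<\kappa$, so that the seed can contain $\theta$. Modes left over after grouping are unused.

Use the cipher of Section 3.2 with $L=\lfloor e^{n(I_B-R-\delta)}\rfloor$. Given $k$, Bob faces a random code of rate $I_B-\delta$. His mean error vanishes by the random coding theorem for classical-quantum channels [16], or for the classical Gaussian channel in Theorem 2. By symmetry it is the same for every message. In the optical cases the mean energy is at most $nN$.

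For secrecy, let $S$ be the entropy per mode of $\rho$, and let $S'$ be the mean entropy per mode of $\rho_X$. Then $I_E=S-S'$. Let $\Pi$ project onto the eigenvalues of $\rho$ in $[e^{-n(S+\delta)},e^{-n(S-\delta)}]$. Let $\rho'_x$ be the part of $\rho_x$ with eigenvalues at most $e^{-n(S'-\delta)}$, and put $\xi_x=\Pi\rho'_x\Pi$. The operator conditions of Lemma 2 hold with

$$d\le e^{n(S+\delta)},\qquad b=e^{-n(S-\delta)},\qquad a=e^{-n(S'-\delta)}.$$

The gentle measurement lemma and the law of large numbers give

$$\mathbb E_P\|\rho_X-\xi_X\|_1\le2\sqrt{1-\mathrm{Tr}\,\Pi\rho}+\mathbb E_P\mathrm{Tr}(\rho_X-\rho'_X)\to0,$$

so $\varepsilon_0\to0$. With $\gamma=e^{n(I_Z+\delta)}$, Lemma 1 gives $\varepsilon_1\to0$.

Apply Lemma 2 with $j=m$ and $w=(k,r)$. For the record-proof version, take instead $j=(m,k)$, with weight $\mu_m/|\mathcal K|$, and $w=r$. In either case the second inequality gives $W\ge e^{n(I_Z+5\delta)-o(n)}$, so $\gamma/W\to0$. For every $\Delta$-admissible law, the third inequality gives

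$$t\le\frac{e^{n\Delta}}{|\mathcal M||\mathcal K|L}\le e^{-n(I_E+5\delta)+o(n)}.$$

Since $d^2ab\le e^{n(I_E+4\delta)}$, $da\le e^{n(I_E+2\delta)}$ and $\ln d=O(n)$, the right side of (6) vanishes uniformly in $\mu$. By the triangle inequality, it bounds the mean leakage. ∎

**Fixed codebooks.** Redrawing the labels of one index $j$ changes the supremum in (6) by at most $2\mu_j$. By McDiarmid's inequality, the supremum exceeds its mean by $\epsilon$ with probability at most $\exp(-\epsilon^2/(2\max_j\mu_j))$. This is doubly exponentially small because $\Delta<R$.

A single codebook therefore serves any prescribed family of $e^{O(n)}$ admissible laws, such as all admissible patterns of known bit positions and values. By Markov's inequality it can also have vanishing error on uniform data. Drawing it at slightly reduced power preserves the average energy constraint.

### 5.3 Converse

Take ciphers achieving $(R,\kappa,\Delta)$, and let $M$ be uniform. Put $J=\lceil|\mathcal M|e^{-n\Delta}\rceil$, which tends to infinity. Uniform laws on $J$-subsets are admissible, so $\mathbb E_C\lambda_J\to0$.

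For each codebook, continuity of entropy gives $I(M;Z)\le\lambda\ln|\mathcal M|+\ln2$ for every measurement outcome $Z$, where $\lambda$ is the leakage for uniform data. Also $I(MK;V)\le I(M;V)+\ln|\mathcal K|$ for $V=Z$ or $V=E$. Combining these facts with Fano's inequality and Lemma 3 yields

$$
\begin{aligned}
I(M;B|KC)&\ge nR-o(n),\\
I(MK;Z|C)&\le n\kappa+o(n),\\
I(MK;E|C)&\le n(R-\Delta+\kappa)+o(n).
\end{aligned}\tag{12}
$$

For record-proof ciphers, the same continuity bound applies to $(M,K)$ and improves the second line to $o(n)$.

*Finite links.* The error probability, $\lambda$ and $\lambda_J$ all have vanishing means. Choose codebooks for which all three vanish. Then (12) holds for these fixed codebooks, uniformly over measurements. Take the ensemble $X=(M,K)$ on $\ell=n$ uses. Since $I(X;B)\ge I(M;B|K)$, it satisfies (11), or its record-proof version, up to $o(1)$. This proves Theorem 3.

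*Optical links with $\eta\ge\tau$.* Let $Z$ be the result of heterodyning Eve's modes, as in [7], and let $V$ be $Z$ or $E$. A single channel turns Bob's state into $V$ for every $\alpha$, namely attenuation by $\tau/\eta$, followed by heterodyning if $V=Z$.

With $U=(K,C)$, the chain rule gives

$$I(\alpha;B)=I(U;B)+I(M;B|U)+I(\alpha;B|MU).$$

The same identity holds for $V$, and by data processing each term is no larger. All terms are finite because the energy is finite. Hence

$$I(M;B|U)-I(M;V|U)\le I(\alpha;B)-I(\alpha;V). \tag{13}$$

Let $x=\mathbb E|\alpha|^2/n\le N$, and put $\Phi_Z(x)=\ln(1+\tau x)$ and $\Phi_E(x)=g(\tau x)$. Compare the actual input with the i.i.d. circular Gaussian input of the same energy. The relative entropy between the two average outputs equals $ng(\eta x)-I(\alpha;B)$ at $B$, and equals $n\Phi_V(x)-I(\alpha;V)$ at $V$. By data processing the first is at least the second. So (13) is at most $n[g(\eta x)-\Phi_V(x)]$.

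This bound is nondecreasing in $x$, because

$$\eta\ln\Big(1+\frac1{\eta x}\Big)\ge\tau\ln\Big(1+\frac1{\tau x}\Big)\ge\frac\tau{1+\tau x}.$$

We may thus replace $x$ by $N$. Now insert (12), using $I(M;V|U)\le I(MK;V|C)$. The choice $V=Z$ gives the second inequality of (11), or its record-proof version. The choice $V=E$ gives the third. The first follows from $I(M;B|U)\le ng(N_B)$. This proves Theorem 1. ∎

## 6 Performance, Challenges, and Future Directions

### 6.1 Performance

**Coherent-state locking.** For $N_B\ge N_E$ and $\kappa=\Delta=0$, Theorem 1 gives the capacity

$$g(N_B)-\ln(1+N_E)=\big[g(N_B)-g(N_E)\big]+N_E\ln(1+1/N_E).$$

The bracket is the wiretap rate, and the remaining term is what locking adds. At $\eta=\tau=1$ the capacity equals the upper bound of [7]. It exceeds (2) at every power. Indeed, $2g(x)-g(2x)$ and $\ln(1+x)$ both vanish at zero, and their derivatives satisfy $-2\ln(1-\frac1{2x+2})>\frac1{1+x}$.

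For $N_B<N_E$, take $R=g(N_B)$ and $\kappa=\max\{\ln(1+N_E),\,g(N_E)-g(N_B)\}$. At high power the net rate $R-\kappa$ tends to $1+\ln(\eta/\tau)$.

**General channels.** At $\kappa=\Delta=0$, Theorem 3 characterizes both locking capacities of every finite-dimensional channel. For a degradable channel with Eve holding the environment, $I_E\le I_B$ holds automatically. The weak locking capacity then equals the regularized upper bound of [7].

For the complement of a classical-quantum channel $x\mapsto\varrho_x$, Bob receives $x$ without error. Theorem 3 achieves $\max_p[H(p)-I_{\rm acc}(\{p_x,\varrho_x\})]$, which Winter proved to be an upper bound [10]. His capacity formula therefore holds without the conjecture.

**Table 2.** Comparison with earlier forward-communication results, in bits per mode.

| Quantity | Earlier result | This work |
|---|---|---|
| Strong locking with coherent states, no loss | at most $N\log_2(1+1/N)$ [7] | equality |
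| Net rate for $\tau=1-\eta$, $N\to\infty$ | $\log_2\frac\eta{1-\eta}+1$ [8] | $\log_2\frac\eta{1-\eta}+\log_2e$, optimal for $\eta\ge\frac12$ |
| Range where that rate is positive | $\eta>1/3$ [8] | $\eta>1/(1+e)$ |
| Weak locking, degradable channels | upper bound [7], conditional equality for a subclass [10] | equality |

**Homodyne reception.** Expanding $g(y)=1+\int_y^{y+1}\ln w\,dw$ about the midpoint gives

$$g(y)=1+\ln(y+\tfrac12)-\varphi(2y+1),\qquad \varphi(v)=\sum_{k\ge1}\frac{v^{-2k}}{2k(2k+1)}.$$

Here $0\le\varphi(v)\le(1-\ln2)/v^2$ for $v\ge1$, since $\varphi(1)=1-\ln2$. With $v^2=1+2N_E$, keyed-quadrature modulation has

$$I_E=\ln v+\varphi(v)-\varphi(v^2)\le\tfrac12\ln(1+2N_E)+\frac{1-\ln2}{1+2N_E}. \tag{14}$$

If $N_B\ge N_E+\frac12$, then $I_B-\ln v\ge\frac12\ln(1+v^{-2})\ge(\ln2)/(2v^2)$. As $\frac12\ln2>1-\ln2$, this gives $I_B>I_E$. Also $I_B-I_Z\ge\frac12\ln2$. **An advantage of half a photon per mode thus protects half a bit of uniform data per mode, record-proof and at vanishing seed rate, at any power.** The wiretap rate for that advantage tends to zero as the power grows.

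If $N_B=N_E=N$, then (14) shows that seed rate $1/(6N)$ supports $R=\frac12\ln\frac{1+2N}{1+N}$. At $N=10^4$, each QKD bit protects more than $2\times10^4$ data bits. These ciphers answer Lloyd's question [6] affirmatively in the asymptotic sense.

**Record-proof security under loss.** Let Eve hold the whole signal, so that $\tau=1$, and let $\kappa$ satisfy the third inequality of (11). Homodyne reception gives a positive record-proof rate whenever $\eta>1/2$. Gaussian modulation gives a positive, though possibly very small, rate at every loss, because $g(\eta x)/\ln(1+x)\to\infty$ as $x\to0$. These guarantees hold against all measurements, whereas the analysis in [11] compares a heterodyne error rate with a decoding threshold.

**Limits on existing systems.** Giving Bob the transmitted light can only help him. For $\tau=1$ and any fiber, Theorem 1 therefore forces $R<\kappa+1$ and $\Delta\le\kappa$. The experiment of [4] uses $10^{10}$ modes per second, counting both polarizations. At its mode and seed rates, no coherent-state cipher can asymptotically keep more than about 14.4 Gbit/s secret in the sense of (1). This limit is essentially that of [7]. The new one is that no such cipher tolerates worst-case known plaintext beyond about 700 bit/s. Neither limit concerns computational security.

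### 6.2 Challenges

Our ciphers are exponentially large random block codes, and Theorems 1 and 3 allow Bob a joint measurement. The results do not establish the security of symbol-by-symbol Y-00 driven by a pseudorandom generator. They assume an ideal transmitter and do not address message integrity.

Criterion (1) allows Eve unlimited computation and storage, provided she has at most the stated side information when she measures. It offers no guarantee if she keeps the quantum state until the seed or further plaintext leaks. This is the known failure of composability for accessible-information security [14].

### 6.3 Future Directions

For $N_B<N_E$, Theorem 1 gives an inner bound, and the region for $N_B=N_E$ gives an outer bound. The exact optical region remains open in that case. Efficient codes for keyed-quadrature modulation, with useful finite-length estimates, are the next step toward an experiment. Protocols with backward communication, such as the entanglement-based scheme of [8], lie outside our model and may also benefit from Lemma 2.

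## 7 Conclusion

When the receiver collects at least as much light as the eavesdropper, three inequalities describe exactly what a QKD-seeded coherent-state cipher can protect against arbitrary measurements. Quantum noise adds $N_E\ln(1+1/N_E)$ nats per mode of secret data to the seed and wiretap rates. It adds nothing beyond those rates to the tolerance for known plaintext. The same inequalities govern every finite link after regularization, and half a bit per mode is within reach of a homodyne receiver.

## References

1. U. K. Chandra, A. Kote, N. Pathania, K. Tanizawa, F. Futami, P. Kumar, and S. Singh. QKD-integrated quantum noise stream cipher: An overview. arXiv:2607.26550 (2026).
2. H. P. Yuen. KCQ: A new approach to quantum cryptography I. arXiv:quant-ph/0311061 (2003).
3. G. A. Barbosa, E. Corndorf, P. Kumar, and H. P. Yuen. Secure communication using mesoscopic coherent states. *Phys. Rev. Lett.* 90, 227901 (2003).
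4. M. Nakazawa et al. QAM quantum noise stream cipher transmission over 100 km with continuous variable quantum key distribution. *IEEE J. Quantum Electron.* 53(4) (2017).
5. D. P. DiVincenzo, M. Horodecki, D. W. Leung, J. A. Smolin, and B. M. Terhal. Locking classical correlations in quantum states. *Phys. Rev. Lett.* 92, 067902 (2004).
6. S. Lloyd. Quantum enigma machines. arXiv:1307.0380 (2013).
7. S. Guha, P. Hayden, H. Krovi, S. Lloyd, C. Lupo, J. H. Shapiro, M. Takeoka, and M. M. Wilde. Quantum enigma machines and the locking capacity of a quantum channel. *Phys. Rev. X* 4, 011016 (2014).
8. C. Lupo and S. Lloyd. Continuous-variable quantum enigma machines for long-distance key distribution. arXiv:1501.07212 (2015).
9. C. Lupo and S. Lloyd. Quantum data locking for high-rate private communication. arXiv:1410.4748 (2014).
10. A. Winter. Weak locking capacity of quantum channels can be much larger than private capacity. arXiv:1403.6361 (2014).
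11. K. Tanizawa, T. Kurosu, F. Futami, K. Nakahira, and K. Kato. Record-proof optical communication enabled by a quantum receiver with lossless optical decryption. arXiv:2611.19851 (2026).
12. G. Yamamoto and O. Hirota. Comparison of security mechanisms of mathematical cipher, Wyner scheme, QKD, and quantum stream cipher. arXiv:2602.17933 (2026).
13. O. Fawzi, P. Hayden, and P. Sen. From low-distortion norm embeddings to explicit uncertainty relations and efficient information locking. *J. ACM* 60(6) (2013).
14. R. König, R. Renner, A. Bariska, and U. Maurer. Small accessible quantum information does not imply security. *Phys. Rev. Lett.* 98, 140502 (2007).
15. I. Devetak. *IEEE Trans. Inf. Theory* 51, 44 (2005); N. Cai, A. Winter, and R. W. Yeung. *Probl. Inf. Transm.* 40, 318 (2004).
16. M. Hayashi and H. Nagaoka. *IEEE Trans. Inf. Theory* 49, 1753 (2003); V. Giovannetti et al. *Phys. Rev. Lett.* 92, 027902 (2004).
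17. E. H. Lieb. *Commun. Math. Phys.* 62, 35 (1978); E. A. Carlen. *J. Funct. Anal.* 97, 231 (1991).
18. I. Damgård, S. Fehr, R. Renner, L. Salvail, and C. Schaffner. A tight high-order entropic quantum uncertainty relation with applications. CRYPTO (2007).
19. C. King. Maximal p-norms of entanglement breaking channels. *Quantum Inf. Comput.* 3, 186 (2003).
20. M. Talagrand. Embedding subspaces of $L_1$ into $\ell_1^N$. *Proc. Amer. Math. Soc.* 108, 363 (1990).
21. S. Boucheron, G. Lugosi, and P. Massart. *Concentration Inequalities*. Oxford University Press (2013).
22. J. A. Tropp. An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8, 1 (2015).
23. H.-C. Cheng. Simple and tighter derivation of achievability for classical communication over quantum channels. *PRX Quantum* 4, 040330 (2023).
24. P. E. Frenkel. *Quantum* 7, 1102 (2023); in the form given by C. Hirche and M. Tomamichel, *Commun. Math. Phys.* 405, 208 (2024).
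25. Y. Dodis and A. Smith. Entropic security and the encryption of high entropy messages. TCC (2005).
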